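\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \textsl{#2}\par\smallskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Normalized solutions with repulsive potentials and obstacles]
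{Positive normalized solutions for nonlinear Schr\"odinger systems with repulsive potentials and obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We look for positive solutions with $m$ prescribed masses $\|u_i\|_{L^2}^2=\alpha_i$ of an attractive, mass-subcritical system of nonlinear Schr\"odinger equations, posed in $\RN$ or in an exterior domain, $N\ge2$. If the potentials lie below their limits at infinity, such solutions are known to arise as minimizers. We study the opposite case, in which the infimum of the energy is never attained. For nonnegative potentials of any size with fast exponential decay, and for obstacles of any size and shape, we prove that a positive solution exists for every choice of the masses. We also prove that the positive solutions below any negative energy level form a compact set. No symmetry is assumed, and no uniqueness or nondegeneracy is required of the system at infinity. The existence statement is false for $N=1$.
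\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $N\ge2$, $m\ge1$ and $\alpha=(\alpha_1,\dots,\alpha_m)\in(0,\infty)^m$. This paper is about the positive critical points of the following functional $E$ on the set $M(\alpha)$:
\begin{equation}\label{eq:energy}
\begin{aligned}
E(u)&:=\frac12\sum_{i=1}^m\int_\Omega |\nabla u_i|^2+V_i(x)u_i^2\rd x-\int_\Omega F(u)\rd x,\\
F(u)&:=\sum_{i=1}^m\frac{\mu_i}{2p_i+2}|u_i|^{2p_i+2}+\sum_{i<j}\frac{\beta_{ij}}{p_{ij}+1}|u_iu_j|^{p_{ij}+1},\\
M(\alpha)&:=\left\{u\in H \ \middle|\ \|u_i\|_{L^2}^2=\alpha_i,\ 1\le i\le m\right\},\qquad H:=H^1_0(\Omega,\R)^m .
\end{aligned}
\end{equation}
Here $\Omega=\RN\setminus K$ is connected, and the obstacle $K$ is either empty or the closure of a bounded open set. The constants satisfy $\mu_i>0$, $\beta_{ij}=\beta_{ji}\ge0$ and $p_{ij}=p_{ji}$. We assume that the graph on $\{1,\dots,m\}$ whose edges are the pairs with $\beta_{ij}>0$ is connected, since otherwise the problem splits into independent ones. A positive critical point solves
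\begin{equation}\label{eq:system}
\left\{\begin{aligned}
&-\Delta u_i+(\lambda_i+V_i(x))u_i=f_i(u):=\mu_iu_i^{2p_i+1}+\sum_{j\ne i}\beta_{ij}u_i^{p_{ij}}u_j^{p_{ij}+1}\quad\text{in }\Omega,\\
&u\in M(\alpha),\qquad u_i>0\quad\text{in }\Omega\qquad(1\le i\le m),
\end{aligned}\right.
\end{equation}
where $\lambda_1,\dots,\lambda_m\in\R$ are unknown. The functions $e^{\sqrt{-1}\lambda_it}u_i(x)$ then form a standing wave of the corresponding time-dependent system. In models of Bose--Einstein mixtures and of optical beams, $\alpha_i$ is the number of particles or the power of the $i$-th component.

For $m=2$ and $\Omega=\RN$, the minimization of $E$ on $M(\alpha)$ is well understood when the potentials are not repulsive. Gou and Jeanjean \cite{GJ} treated $V_1\equiv V_2\equiv0$. Ikoma and Miyamoto \cite{IM}, whose paper is our starting point, treated nonconstant potentials with $V_i(x)\le\lim_{|y|\to\infty}V_i(y)$. They verified the strict subadditivity inequalities of Lions \cite{Li} and concluded that all minimizing sequences are relatively compact. The sign of the potentials is essential there. If they lie above their limits, or if there is an obstacle, then no minimizer exists (Remark \ref{remark:main}), and one has to ask whether \eqref{eq:system} has a solution at all.

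For a single equation with a \emph{prescribed frequency}, this question has a classical answer. Benci and Cerami \cite{BC} found a positive solution outside a small obstacle. Bahri and Li \cite{BaLi} and Bahri and Lions \cite{BaLions} removed all smallness assumptions, for coefficients converging exponentially fast. These results use the uniqueness of the positive solution of the equation at infinity \cite{Kw}, which identifies the levels where compactness fails.

With a \emph{prescribed mass}, much less is known. For $m=1$, Zhang and Zhang \cite{ZZ} and Lancelotti and Molle \cite{LM} obtained solutions when the obstacle or the potential is small in terms of the mass. For the mass-supercritical equation, see \cite{BMRV} for positive potentials obeying explicit bounds and \cite{CJ} for radial potentials. Solutions concentrating at nondegenerate critical points of the potential, in asymptotic ranges of the mass, are constructed in \cite{PPVV,HPTW}.

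Our purpose is to solve \eqref{eq:system} for all masses and any number of components, with no smallness or symmetry assumption. On the exponents we impose the same conditions as \cite{IM}:
\begin{enumerate}
\item[(p1)] $0<p_i,\,p_{ij}<2/N$.
\item[(p2)] If $N\ge5$, then $p_i\le1/(N-2)$ for every $i$.
\end{enumerate}
Let $E_\infty$ be the functional in \eqref{eq:energy} with $\Omega=\RN$ and $V_i\equiv0$. Write $f=\nabla F$, $|\alpha|=\sum_i\alpha_i$ and
\[
\Lambda(\alpha):=\sup\left\{\frac1{|\alpha|}\int_{\RN}f(u)\cdot u\rd x\ \middle|\ u\in H^1(\RN)^m,\ \|u_i\|_{L^2}^2=\alpha_i,\ E_\infty(u)\le0\right\}.
\]
This number is finite and does not depend on $K$ or on the potentials. Our condition on the potentials is:
\begin{enumerate}
\item[(V)] $V_i\in C(\RN)$ and $0\le V_i(x)\le Ce^{-\gamma|x|}$ for some $C>0$ and $\gamma>2\sqrt{\Lambda(\alpha)}$. If $K=\emptyset$, then no $V_i$ vanishes identically.
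\end{enumerate}
The constant $C$ is arbitrary. For potentials with compact support or Gaussian decay, the decay requirement holds for every $\alpha$.

We begin with existence.

\begin{theorem}\label{theorem:1}
Let $N\ge2$ and $\alpha\in(0,\infty)^m$, and assume \textup{(p1)}, \textup{(p2)} and \textup{(V)}. Then \eqref{eq:system} has a solution $u$ with $E(u)<0$ and $\lambda_1,\dots,\lambda_m>0$.
\end{theorem}

Although no minimizing sequence converges, compactness does hold for solutions, and at every negative level.

\begin{theorem}\label{theorem:2}
Under the assumptions of Theorem \ref{theorem:1}, for every $a<0$ the set of solutions $u$ of \eqref{eq:system} with $E(u)\le a$ is compact in $H$.
\end{theorem}

\begin{remark}\label{remark:main}
\begin{enumerate}
\item Translating test functions to infinity shows that $\inf_{M(\alpha)}E$ is equal to the corresponding infimum of $E_\infty$. If $u$ attained it, then $(|u_1|,\dots,|u_m|)$ would also minimize $E_\infty$. Its components would be positive in all of $\RN$ and would satisfy $\int V_iu_i^2\rd x=0$, which (V) excludes. So the solution in Theorem \ref{theorem:1} is never a minimizer.
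\item One may take $V_i\equiv0$ when $K\neq\emptyset$. Thus \emph{every} exterior domain carries a positive solution for \emph{every} $\alpha$. To our knowledge this is new even for $m=1$.
\item Since $\Lambda(\alpha)\to0$ as $|\alpha|\to0$, any exponential rate is allowed for small masses. Constants can be added to the $V_i$ by shifting the $\lambda_i$.
\item Our method does not cover sign-changing potentials or repulsive tails with algebraic decay, and we make no claim in these cases.
\end{enumerate}
\end{remark}

The restriction $N\ge2$, which is absent from the theory of minimizers, is necessary.

\begin{proposition}\label{proposition:1d}
Let $N=1$ and $\Omega=\R$, and assume \textup{(p1)}. Suppose that every $V_i$ is continuous, nonnegative, compactly supported and not identically zero. Then for every $\alpha\in(0,\infty)^m$ and all small $t>0$, problem \eqref{eq:system} with the masses $t\alpha$ has no solution.
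\end{proposition}

We now describe the difficulty and the method. Strict subadditivity controls only the lowest level, and we need a higher one. A Palais--Smale sequence may split into a solution with the wrong masses and several solutions of the system at infinity. The smallness conditions in \cite{ZZ,LM} keep the min-max level below the first level at which this can happen. For systems these levels are not even known, because the positive solutions at infinity have not been classified.

We therefore never compare energy levels. We add to $E$ a penalization of the second moment $\int|x-y|^2|u|^2\rd x$ about a free center $y$. It vanishes when this moment is at most $L$, and it grows only logarithmically. A deformation argument and Brouwer's theorem produce an exact solution of the penalized system. We then show that the penalization is inactive for large $L$, by computing the forces acting on the pieces of such a solution. Two pieces at distance $D$ attract each other with a force of order $D^{-(N-1)/2}e^{-\sigma D}$, where $\sigma^2=\min_i\lambda_i$, and the penalization pulls them together as well. The repulsion of a barrier between them may have the same exponential order, but for $N\ge2$ it is weaker by an algebraic factor. So there is only one piece, and a single distant piece is pushed outward.

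Several ideas come from earlier work. The asymptotics of the interaction (Lemma \ref{lemma:asymptotics}) are of the type introduced in \cite{BaLi} and adapted to systems in \cite{IM}. The principle that attracting pieces do not form a critical point at infinity goes back to Bahri \cite{Ba}. Penalization, and deformations by translations in the absence of uniqueness, are used for semiclassical problems in \cite{dPF,BT}.

Section \ref{section:2} contains preliminary results, including the penalized problem. In section \ref{section:3} we derive the decay and interaction estimates and prove Theorem \ref{theorem:1}. Theorem \ref{theorem:2} is proved in section \ref{section:4}, and Proposition \ref{proposition:1d} in Appendix \ref{section:A}.

\section{Preliminaries}\label{section:2}

The assumptions of Theorem \ref{theorem:1} are in force up to the end of section \ref{section:4}. Functions in $H$ are extended by zero, and integrals are over $\RN$. We denote by $p$ and $\bar p$ the smallest and the largest of the exponents $p_i,p_{ij}$. Note that $\bar p<2/N\le1$. We set
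\[
M_+:=\{u\in M(\alpha)\mid u_i\ge0\text{ for all }i\},\qquad X:=\{u\in H\mid |x||u|\in L^2\}.
\]
The Hilbert space $X$ is compactly embedded in $(L^r)^m$ for $2\le r<2^*$.

\begin{lemma}\label{lemma:basic}
\begin{enumerate}
\item On $M(\alpha)$, the functional $E$ is bounded below and its sublevel sets are bounded in $H$. Moreover, $\Lambda(\alpha)<\infty$, and $\Lambda(\alpha)\to0$ as $|\alpha|\to0$.
\item There are $a_0<0$, $L_0\ge1$ and a continuous map $y\mapsto v_y$ from $\RN$ to $X\cap M_+$ such that
\[
E(v_y)\le a_0,\qquad \int|x-y|^2|v_y|^2\rd x\le L_0\qquad\text{for all }y\in\RN .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $T:=\|\nabla u\|_{L^2}^2/|\alpha|$. The Gagliardo--Nirenberg inequality gives
\[
\frac1{|\alpha|}\int F(u)+f(u)\cdot u\rd x\le C\left(|\alpha|^pT^{Np/2}+|\alpha|^{\bar p}T^{N\bar p/2}\right).
\]
All the assertions follow, because $N\bar p/2<1$ and $V_i\ge0$.

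(ii) Take $0\le\varphi\in C_0^\infty(B_1)$ with $\|\varphi\|_{L^2}=1$. Take also a smooth function $0\le\zeta\le1$ which vanishes near $K$ and equals $1$ outside a ball. For $s>1$ put
\[
\phi_y(x):=\zeta(x)s^{-N/2}\varphi\Bigl(\frac{x-y}s\Bigr),\qquad v_{y,i}:=\sqrt{\alpha_i}\,\frac{\phi_y}{\|\phi_y\|_{L^2}} .
\]
As $s\to\infty$ we have, uniformly in $y$, $\|\phi_y\|_{L^2}\to1$ and $E(v_y)\le Cs^{-2}+Cs^{-N}-cs^{-Np_1}$. Since $Np_1<2\le N$, it suffices to fix $s$ large.
\end{proof}

Let $G_\lambda>0$ be the Green function of $-\Delta+\lambda$ on $\RN$. Uniformly for $\lambda$ in compact subsets of $(0,\infty)$, we have $G_\lambda+|\nabla G_\lambda|\le C|x|^{1-N}$ for $|x|\le1$, and, as $|x|\to\infty$,
\begin{equation}\label{eq:green}
G_\lambda(x)=(c_N+o(1))\lambda^{\frac{N-3}4}|x|^{-\frac{N-1}2}e^{-\sqrt\lambda|x|},\qquad
\nabla G_\lambda(x)=-\bigl(\sqrt\lambda+o(1)\bigr)G_\lambda(x)\frac x{|x|},
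\end{equation}
with $c_N>0$.

\begin{lemma}\label{lemma:liouville}
Let $\lambda\in\R$, and let $V$ be either $V_i$ or $0$. Suppose that a positive $C^1$ function $U$ satisfies $-\Delta U+(\lambda+V)U\ge\mu_iU^{2p_i+1}$ outside a ball. Then $\lambda>0$, and there is $c>0$ such that $U\ge cG_\lambda$ for large $|x|$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\le0$. Since $\Delta|x|^{-N}=2N|x|^{-N-2}\ge V|x|^{-N}$ for large $|x|$, the maximum principle gives $U\ge c|x|^{-N}$ there. Hence $V\le\frac12\mu_iU^{2p_i}$, and so $-\Delta U\ge\frac12\mu_iU^{2p_i+1}$, outside a larger ball. However, $-\Delta U\ge U^q$ has no positive solution in an exterior domain if $q>1$ and $(N-2)q\le N$; see \cite{AS}. By (p1) and (p2), this applies to $q=2p_i+1$. Thus $\lambda>0$.

By \eqref{eq:green}, the function $w:=(1+|x|^{-1})G_\lambda$ satisfies
\[
(-\Delta+\lambda+V)w=-\bigl(2\sqrt\lambda+o(1)\bigr)|x|^{-2}G_\lambda\le0\qquad\text{for large }|x|.
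\]
The lower bound follows from the maximum principle.
\end{proof}

Next we introduce the penalized system
\begin{equation}\label{eq:penalized}
-\Delta u_i+(\lambda_i+V_i+W)u_i=f_i(u)\quad\text{in }\Omega,\qquad W(x):=\kappa|x-y|^2,\qquad u\in M_+,
\end{equation}
where $\kappa\ge0$ and $y\in\RN$. By elliptic regularity and the strong maximum principle, the components of a solution are $C^1$ and positive in $\Omega$. We write
\begin{equation}\label{eq:ellxi}
\ell:=\Bigl(\int|x-y|^2|u|^2\rd x\Bigr)^{1/2},\qquad \xi:=\kappa\int(x-y)|u|^2\rd x .
\end{equation}

\begin{lemma}\label{lemma:minmax}
Suppose that \eqref{eq:system} has no solution with $E(u)\le a_0$. Then for every $L\ge L_0$ there are $\kappa>0$, $y\in\RN$ and a solution $u\in X$ of \eqref{eq:penalized} such that
\[
E(u)\le a_0,\qquad \ell^2>L,\qquad \kappa\ell^2\le 3/L,
\]
and either $\xi=0$, or else $|y|\ge L\ell$ and $y\cdot\xi\le0$.
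\end{lemma}

\begin{proof}
Let $P(s):=L^{-1}\log\bigl(1+(s/L-1)_+^2\bigr)$. Then $P=0$ on $[0,L]$, $0\le sP'(s)\le3/L$, and $P(s)\to\infty$ as $s\to\infty$. For $(u,y)\in X\times\RN$, define $\ell$ and $\xi$ by \eqref{eq:ellxi} with $\kappa:=P'(\ell^2)$, and set
\[
\cE(u,y):=E(u)+\tfrac12P(\ell^2),\qquad \cA:=\{(u,y)\in(X\cap M_+)\times\RN\mid \cE(u,y)\le a_0\}.
\]
Then $\nabla_y\cE=-\xi$. The derivative of $\cE$ is uniformly continuous on bounded sets, because each term of $f$ is continuous and homogeneous of subcritical degree.

By Lemma \ref{lemma:basic}, $(v_y,y)\in\cA$ for all $y$, and $\ell$ is bounded on $\cA$. Put $R:=L\sup_{\cA}\ell$. Then $\cA_0:=\cA\cap\{|y|\le3R\}$ is bounded in $X\times\RN$.

Let $Z(u,y)\in X$ be the gradient at $u$ of $\cE(\cdot,y)$ restricted to the manifold $X\cap M(\alpha)$. Choose continuous functions $\vartheta_1,\vartheta_2:\RN\to[0,1]$ such that
\[
\vartheta_1=0\ \text{ for }|y|\le R,\quad \vartheta_1=1\ \text{ for }|y|\ge2R,\qquad
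\vartheta_2=1\ \text{ for }|y|\le2R,\quad \vartheta_2=0\ \text{ for }|y|\ge3R .
\]
With $\hat y:=y/|y|$, define
\[
Y:=(1-\vartheta_1(y))\xi+\vartheta_1(y)(\hat y\cdot\xi)_+\hat y,\qquad
\cD:=\|Z\|_X^2+\xi\cdot Y=\|Z\|_X^2+(1-\vartheta_1)|\xi|^2+\vartheta_1(\hat y\cdot\xi)_+^2 .
\]
The maps $Z$ and $Y$ are continuous on $\cA$ and bounded on $\cA_0$.

\step{1}{$\inf_{\cA_0}\cD=0$.}

Assume that $d:=\inf_{\cA_0}\cD>0$. Put $\Pi(v)_i:=\sqrt{\alpha_i}\,|v_i|/\|v_i\|_{L^2}$. For $\tau>0$ and $(u,y)\in\cA$, let
\[
\mathcal T(u,y):=\bigl(\Pi(u-\tau\vartheta_2(y)Z),\ y+\tau\vartheta_2(y)Y\bigr).
\]
Since $Z_i$ is orthogonal to $u_i$ in $L^2$, the normalizing factors in $\Pi$ are $1+O(\tau^2\vartheta_2^2)$. Taking absolute values is continuous in $X$ and does not change $\cE$. So $\mathcal T$ is continuous, and if $\tau$ is small, then
\[
\cE(\mathcal T(u,y))\le\cE(u,y)-\tfrac12\tau d\,\vartheta_2(y)\qquad\text{on }\cA .
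\]
In particular, $\mathcal T$ maps $\cA$ into itself.

As long as $|y|\le2R$, each application of $\mathcal T$ lowers $\cE$ by at least $\tau d/2$. When $|y|\ge2R$, the vector $Y$ is a nonnegative multiple of $y$, so $|y|$ does not decrease. Since $\cE$ is bounded below, there is $n$ such that $|y|>2R$ on $\mathcal T^n(\cA)$. Moreover, $\mathcal T$ fixes the points with $|y|=3R$. Hence the second component of $\mathcal T^n(v_y,y)$ defines a continuous map from $\overline{B_{3R}}$ to $\RN\setminus\{0\}$ which is the identity on $\partial B_{3R}$. This contradicts Brouwer's theorem.

\step{2}{Conclusion.}

Take $(u_n,y_n)\in\cA_0$ with $\cD(u_n,y_n)\to0$. Since $Z(u_n,y_n)\to0$, the function $u_n$ satisfies the equations in \eqref{eq:penalized}, with $\kappa_n=P'(\ell_n^2)$ and bounded multipliers, up to an error which tends to zero in $X^*$. Along a subsequence, $y_n\to y$, $\kappa_n\to\kappa\ge0$, the multipliers converge, and $u_n\to u$ weakly in $X$ and strongly in $(L^r)^m$ for $2\le r<2^*$. Thus $u$ solves \eqref{eq:penalized} and $E(u)\le a_0$.

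If $\kappa=0$, then $u$ solves \eqref{eq:system}, contrary to the hypothesis. So $\kappa>0$, and testing the equations with $u_n-u$ gives $u_n\to u$ strongly in $X$. It follows that $\kappa=P'(\ell^2)$, whence $\ell^2>L$ and $\kappa\ell^2\le3/L$. Finally, $\cD(u,y)=0$. Therefore either $\xi=0$, or $\vartheta_1(y)=1$ and $y\cdot\xi\le0$. In the second case $|y|\ge R\ge L\ell$.
\end{proof}

\section{Proof of Theorem \ref{theorem:1}}\label{section:3}

In this section we consider a sequence of solutions $u_n$ of \eqref{eq:penalized}, with parameters $\lambda_{n,i}$, $\kappa_n\ge0$ and $y_n$, such that for some $a<0$,
\begin{equation}\label{eq:sequence}
E(u_n)\le a,\qquad \kappa_n\to0,\qquad \int W_n|u_n|^2\rd x\to0 .
\end{equation}
We pass to subsequences freely, and we omit the index $n$. All limits and all symbols $o(\cdot)$ refer to $n\to\infty$. The constants $c,C>0$ do not depend on $n$.

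\subsection{Decay estimates}\label{section:3.1}

We first rewrite \eqref{eq:penalized} as a system on $\RN$:
\begin{equation}\label{eq:measure}
-\Delta u_i+\lambda_iu_i=h_i-\nu_i\quad\text{in }\RN,\qquad h_i:=f_i(u)-Wu_i .
\end{equation}
The distribution $\nu_i$ defined by this equation equals $V_iu_i$ in $\Omega$. It is a nonnegative Radon measure. To see this, test \eqref{eq:penalized} with $\phi\min\{u_i/\e,1\}$, where $0\le\phi\in C_0^\infty(\RN)$, and let $\e\to0$. We put $S:=\sum_iu_i$.

\begin{lemma}\label{lemma:decay}
\begin{enumerate}
\item We have $\lambda_i\to\lambda_i^*>0$ for every $i$. Relabel the components so that $\sigma:=\sqrt{\lambda_1}=\min_i\sqrt{\lambda_i}$. Then $\sigma_*:=\lim\sigma$ satisfies $2\sigma_*<\gamma$.
\item There are $k\ge1$ and sequences $z_1,\dots,z_k$ in $\RN$ such that $|z_j-z_l|\to\infty$ for $j\ne l$, each $z_j$ is either $0$ or tends to infinity, and $u(\cdot+z_j)\to U^j$ weakly in $H^1$ and almost everywhere. If $z_j=0$, then $U^j$ solves the equations in \eqref{eq:system} with the multipliers $\lambda_i^*$, and all its components are positive in $\Omega$. If $|z_j|\to\infty$, the same holds with $\Omega=\RN$ and $V_i\equiv0$.
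\item We have $S\le C\Gamma$, where
\[
\Gamma(x):=\sum_{j=1}^kg(x-z_j),\qquad g(x):=(1+|x|)^{-\frac{N-1}2}e^{-\sigma|x|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Uniform bounds.}

By Lemma \ref{lemma:basic}, $u$ is bounded in $H$. The identity
\begin{equation}\label{eq:nehari}
\lambda_i\alpha_i=\int f_i(u)u_i-|\nabla u_i|^2-(V_i+W)u_i^2\rd x
\end{equation}
and \eqref{eq:sequence} show that $\lambda_i$ is bounded. So we may assume that $\lambda_i\to\lambda_i^*$. By \eqref{eq:measure}, $-\Delta S\le C(1+S^{2\bar p})S$ in $\RN$. Here $S^{2\bar p}$ is bounded in $L^{1/\bar p}$, and $1/\bar p>N/2$. The local bound for subsolutions (see \cite[Section 8.6]{GT}) gives
\begin{equation}\label{eq:moser}
\|S\|_{L^\infty(B_1(x))}\le C\|S\|_{L^2(B_2(x))}\qquad\text{for all }x\in\RN .
\end{equation}
Thus $S\le C$, and consequently
\begin{equation}\label{eq:fbound}
0\le f_i(u)\le CS^{1+2p},\qquad F(u)\le CS^{2+2p}.
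\end{equation}

\step{2}{Local limits, and the proof of (i).}

Let $z$ be a sequence such that $\int_{B_r(z)}|u|^2\rd x\ge c$ for a fixed $r$. At least one such sequence exists, by \eqref{eq:moser} and $0<-a\le\int F(u)\rd x\le C\|S\|_{L^\infty}^{2p}$. If $z$ is bounded, we replace it by $0$. Otherwise we assume that $|z|\to\infty$.

By \eqref{eq:sequence}, $\kappa|z-y|^2\to0$, so $W(\cdot+z)\to0$ locally uniformly. Hence $u(\cdot+z)$ converges, weakly in $H^1$ and almost everywhere, to a nonnegative solution $U\ne0$ of one of the two systems described in (ii). Each component of $U$ is either positive or identically zero.

Let $\phi\not\equiv0$ be smooth and compactly supported in the domain of $U$. Testing \eqref{eq:penalized} with $\phi(\cdot-z)^2/u_i$, we obtain
\[
\int\frac{f_i(u)}{u_i}\phi(\cdot-z)^2\rd x\le\int|\nabla\phi|^2\rd x+\int(\lambda_i+V_i+W)\phi(\cdot-z)^2\rd x\le C .
\]
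Suppose that $\beta_{ij}>0$, $U_j>0$ and $U_i\equiv0$. Since $p_{ij}<1$, we then have $u_i^{p_{ij}-1}u_j^{p_{ij}+1}(\cdot+z)\to\infty$ almost everywhere on $\supp\phi$, and Fatou's lemma gives a contradiction. As the coupling graph is connected, all components of $U$ are positive.

Lemma \ref{lemma:liouville} now yields $\lambda_i^*>0$ for every $i$. Summing \eqref{eq:nehari} over $i$ and using $E_\infty(u)\le E(u)<0$, we find $\sigma^2\le\Lambda(\alpha)$. So (i) follows from (V).

\step{3}{Proof of (ii) and (iii).}

By \eqref{eq:measure}, we have $(-\Delta+\sigma^2)S\le\sum_if_i(u)$ in $\RN$. Choose $\e_0>0$ such that $\sum_if_i(u)\le\frac14\sigma_*^2S$ wherever $S\le\e_0$. By \eqref{eq:moser}, the set $\{S>\e_0\}$ is covered by a bounded number of balls of fixed radius, each of which carries mass at least $c$. We group the balls that stay at bounded distance from one another. This gives sequences $z_1,\dots,z_k$ as in Step 2, with $|z_j-z_l|\to\infty$ for $j\neq l$, and a number $r$ such that
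\[
\left(-\Delta+\tfrac14\sigma_*^2\right)S\le C\sum_j\mathbf 1_{B_r(z_j)} .
\]
In particular $k\ge1$, and (ii) holds by Step 2. We also obtain
\begin{equation}\label{eq:rate}
S\le C\sum_je^{-s|x-z_j|}
\end{equation}
with $s=\sigma_*/2$.

It follows from \eqref{eq:green} that $G_{\sigma^2}*e^{-t|x|}\le Ce^{-t|x|}$ for fixed $t\in(0,\sigma_*)$, and that $G_{\sigma^2}*e^{-t|x|}\le Cg$ for fixed $t>\sigma_*$. Since $S\le CG_{\sigma^2}*S^{1+2p}$, the rate $s$ in \eqref{eq:rate} can be replaced by any $t\le(1+2p)s$ with $t<\sigma_*$. After finitely many steps we reach a rate with $(1+2p)s>\sigma_*$. One more step gives (iii).
\end{proof}

We record some consequences. Let $\Theta(x):=\sum_je^{-\sigma|x-z_j|/2}$. By Lemma \ref{lemma:decay}, $\ell$ is finite and
\begin{equation}\label{eq:ellsize}
c\ell\le1+\max_j|z_j-y|\le C\ell .
\end{equation}
By \eqref{eq:sequence}, $\kappa\ell^2\to0$. For every fixed $\e\in(0,1/2]$ we have
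\begin{equation}\label{eq:Wbound}
Wu_i\le C_\e\kappa\ell^2\sum_je^{-(1-\e)\sigma|x-z_j|},\qquad f_i(u)+|h_i|+S\le C\Theta .
\end{equation}
We shall often use the elementary inequality
\begin{equation}\label{eq:peetre}
g(w+x)\le g(w)(1+|x|)^{\frac{N-1}2}e^{\sigma|x|}.
\end{equation}
From now on we write $G_i:=G_{\lambda_i}$, and we fix $\eta\in(0,p)$ with $2(1+\eta)\sigma_*<\gamma$.

\begin{lemma}\label{lemma:obstacle}
We have $u_i=G_i*(h_i-\nu_i)$ and $\displaystyle\int e^{(1+\eta)\sigma|x|}\rd\nu_i\le C\Gamma(0)$.
\end{lemma}

\begin{proof}
Test \eqref{eq:measure} with a fixed nonnegative cut-off function which equals $1$ on $K$. Since $h_i\le f_i(u)\le CS$, we obtain $\nu_i(K)\le C\Gamma(0)$. In $\Omega$ we have, by (V) and \eqref{eq:peetre},
\[
\nu_i=V_iu_i\le C\Gamma(0)(1+|x|)^{\frac{N-1}2}e^{(\sigma-\gamma)|x|}.
\]
This proves the estimate. The representation then follows from \eqref{eq:measure}.
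\end{proof}

\subsection{The interaction estimate}\label{section:3.2}

For a unit vector $\omega$ and a function or measure $\phi$, we set
\[
\la\phi\ra_\omega:=\int e^{\sigma_*\omega\cdot x}\rd\phi(x),
\]
where $\mathrm d\phi$ means $\phi\rd x$ for a function.

\begin{lemma}\label{lemma:asymptotics}
Let $\phi$ be a sequence of functions with $|\phi|\le Ce^{-(1+\eta)\sigma|x|}$ and $\phi\to\phi^*$ almost everywhere. Then
\begin{equation}\label{eq:convbound}
|G_i*\phi|+|\nabla G_i*\phi|\le Cg .
\end{equation}
Suppose in addition that $|w|\to\infty$, $w/|w|\to\omega$ and $G_i(w)/g(w)\to\theta_i$. Then $\theta_1>0$, $\theta_i=0$ unless $\lambda_i^*=\sigma_*^2$, and
\[
\frac{(G_i*\phi)(w+x)}{g(w)}\to\theta_i\la\phi^*\ra_\omega\,e^{-\sigma_*\omega\cdot x}\qquad\text{in }C^1_{\rm loc}(\RN).
\]
\end{lemma}

\begin{proof}
Since $\lambda_i\ge\sigma^2$, \eqref{eq:green} gives $G_i+|\nabla G_i|\le Cg$ outside $B_1$, as well as the assertions about $\theta_i$. It also gives, locally uniformly in $v\in\RN$,
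\[
\frac{G_i(w+v)}{g(w)}\to\theta_ie^{-\sigma_*\omega\cdot v},\qquad
\frac{\nabla G_i(w+v)}{g(w)}\to-\sigma_*\theta_i\,e^{-\sigma_*\omega\cdot v}\omega .
\]
In the convolutions evaluated at a point $x'$, the singular part of the kernel, supported in $B_1$, contributes $O(e^{-(1+\eta)\sigma|x'|})$. For the remaining part we use \eqref{eq:peetre} and dominated convergence.
\end{proof}

The next lemma expresses the balance of the forces acting on the part of $u$ selected by a cut-off function.

\begin{lemma}\label{lemma:force}
Let $\chi$ be a Lipschitz function with $0\le\chi\le1$ and $|\nabla\chi|\le1$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:force}
\begin{aligned}
&\kappa\int\chi\,(x-y)|u|^2\rd x+\int\Bigl(\frac12W|u|^2-F(u)\Bigr)\nabla\chi\rd x\\
&\qquad=\sum_i\left\{\int\chi h_i\,\nabla G_i*\bigl((1-\chi)h_i\bigr)\rd x+\int\nabla G_i*(\chi h_i)\rd\nu_i\right\}.
\end{aligned}
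\end{equation}
In particular,
\begin{equation}\label{eq:totalforce}
\xi=\sum_i\int\nabla G_i*h_i\rd\nu_i,\qquad |\xi|\le C\sum_je^{-\sigma|z_j|/2}.
\end{equation}
\item Let $I\subset\{1,\dots,k\}$ and $\Theta_I:=\sum_{j\in I}e^{-\sigma|x-z_j|/2}$. Suppose that $\Theta\le C\Theta_I$ on $\supp\chi$, and that every $z_j$ with $j\in I$ is at distance at least $d$ from $\{0\}\cup\supp(1-\chi)$. Then
\[
\int\Theta^2|\nabla\chi|\rd x+\int\bigl(|\nabla G_i|*(\chi\Theta)\bigr)(1-\chi)\Theta\rd x+\int|\nabla G_i|*(\chi\Theta)\rd\nu_i\le Ce^{-\sigma d/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sum_ih_i\nabla u_i=\nabla\bigl(F(u)\bigr)-\frac12W\nabla|u|^2$. Integrating by parts, we see that the left side of \eqref{eq:force} equals $\sum_i\int\chi h_i\nabla u_i\rd x$. Now insert $\nabla u_i=\nabla G_i*(h_i-\nu_i)$. Since $\nabla G_i$ is odd,
\[
\int\chi h_i\,\nabla G_i*(\chi h_i)\rd x=0,\qquad
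-\int\chi h_i\,\nabla G_i*\nu_i\rd x=\int\nabla G_i*(\chi h_i)\rd\nu_i .
\]
This proves \eqref{eq:force}. The choice $\chi\equiv1$ gives the identity in \eqref{eq:totalforce}. The inequality follows from $|\nabla G_i*h_i|\le C\Theta$ and Lemma \ref{lemma:obstacle}.

(ii) We have $|\nabla G_i|*(\chi\Theta)\le C\Theta_I$ in $\RN$, and $\Theta_I\le Ce^{-\sigma d/2}$ on $\supp(1-\chi)$. As $\int\Theta\rd x\le C$, this bounds the first two terms. For the third we use $\Theta_I(x)\le Ce^{-\sigma d/2}e^{\sigma|x|/2}$ and Lemma \ref{lemma:obstacle}.
\end{proof}

\subsection{Exclusion of dichotomy}\label{section:3.3}

In this subsection we assume, besides \eqref{eq:sequence}, that one of the following holds along the whole sequence:
\begin{enumerate}
\item[(A)] $\int(x-y)|u|^2\rd x=0$.
\item[(B)] $\ell\to\infty$ and $|y|/\ell\to\infty$.
\end{enumerate}
In case (A), $\xi=0$. In case (B), $|z_j|\ge|y|/2$ for all $j$ by \eqref{eq:ellsize}, so \eqref{eq:totalforce} gives $|\xi|\le Ce^{-c|y|}$. Thus, in both cases,
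\begin{equation}\label{eq:xismall}
|\xi|=O(e^{-t\ell})\qquad\text{for every fixed }t>0 .
\end{equation}

\begin{lemma}\label{lemma:kappa}
If $\ell\to\infty$, then $\kappa\le e^{-c\ell}$ for large $n$.
\end{lemma}

\begin{proof}
If not, then $\kappa\ge e^{-o(\ell)}$ along a subsequence. By \eqref{eq:xismall}, $\int(x-y)|u|^2\rd x=\xi/\kappa\to0$. In view of \eqref{eq:ellsize}, we may assume that $(z_j-y)/\ell\to\bar z_j\in\RN$ for all $j$, and that $-y/\ell\to\bar o\in\RN\cup\{\infty\}$. Put $m_j:=\|U^j\|_{L^2}^2>0$. Lemma \ref{lemma:decay} gives
\[
\sum_jm_j\bar z_j=0,\qquad\sum_jm_j|\bar z_j|^2=1 .
\]
So there are at least two distinct nonzero points among the $\bar z_j$. One of them, say $\bar z$, is different from $\bar o$.

Let $I:=\{j\mid\bar z_j=\bar z\}$. Fix $r>0$ smaller than a quarter of the distance from $\bar z$ to $\bar o$ and to all $\bar z_j$ with $j\notin I$. Take
\[
\chi(x):=\min\{1,(r\ell+1-|x-y-\ell\bar z|)_+\}.
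\]
Lemma \ref{lemma:force} (ii) applies with $d=r\ell/2$. By \eqref{eq:Wbound}, all terms in \eqref{eq:force} other than the first are $O(e^{-c\ell})$. The first term is $\kappa\ell\,\bigl(\bar z\sum_{j\in I}m_j+o(1)\bigr)$. This contradicts $\kappa\ge e^{-o(\ell)}$.
\end{proof}

We come to the main point of the proof.

\begin{lemma}\label{lemma:onebump}
We have $k=1$.
\end{lemma}

\begin{proof}
Suppose that $k\ge2$, and let $D:=\min_{j\ne l}|z_j-z_l|\to\infty$. By \eqref{eq:ellsize}, $D\le C\ell$. Hence $\ell\to\infty$, and $\kappa\le e^{-c\ell}$ by Lemma \ref{lemma:kappa}.

We may assume that $D$ is attained by a fixed pair of indices, and that each ratio $|z_j-z_l|/D$ is either bounded or tends to infinity. Let $J$ be the set of those $j$ for which $z_j$ stays within distance $O(D)$ of this pair. We number the points so that $1\in J$ and $|z_1|=\min_{j\in J}|z_j|$. Then
\begin{equation}\label{eq:far}
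|z_j|\ge D/2,\qquad |z_j|+|z_1|\ge D\qquad\text{for all }j\in J\setminus\{1\}.
\end{equation}
Fix $b$ with $\frac1{2+2p}<b<\frac12$, and put
\[
\chi_j(x):=\min\{1,(bD+1-|x-z_j|)_+\},\qquad s_i^j:=\chi_jf_i(u).
\]
We make one exception: if $z_1=0$, we put $s_i^1:=\chi_1f_i(u)-\nu_i$. On $\supp\chi_j$ the point $z_j$ is the nearest one. So $(\chi_jf_i(u))(\cdot+z_j)$ satisfies the assumptions of Lemma \ref{lemma:asymptotics}, with limit $f_i(U^j)$. For distinct $j,l\in J$ with $j\ne1$, define
\[
\Phi_{jl}:=\sum_i\int s_i^j\,\nabla G_i*s_i^l\rd x=-\sum_i\int\nabla G_i*s_i^j\rd s_i^l ,
\]
and put $\Phi_{1j}:=-\Phi_{j1}$. Then $\Phi_{lj}=-\Phi_{jl}$ for all distinct $j,l\in J$.

\step{1}{For every $j\in J\setminus\{1\}$,}
\begin{equation}\label{eq:balance}
\kappa\int\chi_j(x-y)|u|^2\rd x=\sum_{l\in J\setminus\{j\}}\Phi_{jl}+o(g(D))+O(\kappa\ell^2e^{-cD}).
\end{equation}
Here $g(D)$ denotes the value of $g$ on the sphere of radius $D$.

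We use \eqref{eq:force} with $\chi=\chi_j$ and $h_i=f_i(u)-Wu_i$. By \eqref{eq:far}, Lemma \ref{lemma:force} (ii) applies with $I=\{j\}$ and $d=bD$. Together with \eqref{eq:Wbound}, it shows that every term containing $W$ is $O(\kappa\ell^2e^{-cD})$.

Let $\mathcal N$ be the set where $|x-z_l|\ge bD$ for all $l$. By \eqref{eq:fbound} and \eqref{eq:convbound},
\[
\int F(u)|\nabla\chi_j|\rd x+\int\Bigl(1-\sum_l\chi_l\Bigr)f_i(u)\,|\nabla G_i*s_i^j|\rd x
\le C\int_{\mathcal N}\Gamma^{2+2p}\rd x\le CD^Ne^{-(2+2p)b\sigma D}.
\]
This is $o(g(D))$ by the choice of $b$. For $l\notin J$, the term of \eqref{eq:force} containing $\chi_lf_i(u)$ is $O(g(z_j-z_l))=o(g(D))$, by \eqref{eq:convbound} and \eqref{eq:peetre}.

It remains to consider the term $\int\nabla G_i*s_i^j\rd\nu_i$. If $z_1=0$, it is part of $\Phi_{j1}$. Otherwise $|z_1|\to\infty$, and \eqref{eq:convbound}, \eqref{eq:peetre} and Lemma \ref{lemma:obstacle} give
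\[
\left|\int\nabla G_i*s_i^j\rd\nu_i\right|\le Cg(z_j)\Gamma(0)=C\sum_{l=1}^kg(z_j)g(z_l).
\]
For $l\notin J$ we have $g(z_j)g(z_l)\le e^{-\sigma|z_j-z_l|}=o(g(D))$. For $l\in J$, \eqref{eq:far} yields
\[
g(z_j)g(z_l)\le g(z_j)g(z_1)\le C(1+|z_1|)^{-\frac{N-1}2}g(D)=o(g(D)),
\]
because $N\ge2$. This proves \eqref{eq:balance}.

\step{2}{For all distinct $j,l\in J$, we have $(z_j-z_l)\cdot\Phi_{jl}\le-c\,|z_j-z_l|\,g(z_j-z_l)$.}

By antisymmetry we may suppose that $j\ne1$. Let $(z_j-z_l)/|z_j-z_l|\to\omega$ and $G_i(z_j-z_l)/g(z_j-z_l)\to\theta_i$. Denote by $\bar s_i^{\,l}$ the limit of $s_i^l(\cdot+z_l)$. It equals $f_i(U^l)$, except when $l=1$ and $z_1=0$. In that case it equals $f_i(U^1)-\nu_i^*$, where $\nu_i^*$ is the weak limit of $\nu_i$.

Apply Lemma \ref{lemma:asymptotics} to $s_i^j(\cdot+z_j)$ with $w=z_l-z_j$, and integrate against $s_i^l$. We may pass to the limit by \eqref{eq:convbound}, \eqref{eq:peetre} and Lemma \ref{lemma:obstacle}. This gives
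\[
\frac{\Phi_{jl}}{g(z_j-z_l)}\to-\sigma_*\Bigl(\sum_i\theta_i\,\la f_i(U^j)\ra_{-\omega}\,\la\bar s_i^{\,l}\ra_\omega\Bigr)\omega .
\]
Recall that $\theta_1>0$, and that $\theta_i=0$ unless $\lambda_i^*=\sigma_*^2$. Since all components of all the $U^j$ are positive, $\la f_i(U^j)\ra_{\pm\omega}>0$. So it suffices to show that $\la\bar s_i^{\,1}\ra_\omega>0$ when $z_1=0$ and $\lambda_i^*=\sigma_*^2$.

In this case $U_i^1=G_{\sigma_*^2}*\bar s_i^{\,1}$, and $\bar s_i^{\,1}$ is the sum of a compactly supported measure and a function of order $e^{-(1+\eta)\sigma_*|x|}$. By \eqref{eq:green} and the computation in Lemma \ref{lemma:asymptotics},
\[
\la\bar s_i^{\,1}\ra_\omega=\lim_{r\to\infty}\frac{U_i^1(r\omega)}{G_{\sigma_*^2}(r\omega)} .
\]
This limit is positive by Lemma \ref{lemma:liouville}.

\step{3}{Conclusion.}

Take the scalar product of \eqref{eq:balance} with $z_j-z_1=O(D)$, and sum over $j\in J\setminus\{1\}$. By antisymmetry, the terms $\Phi_{jl}$ add up to the sum of $(z_j-z_l)\cdot\Phi_{jl}$ over the unordered pairs in $J$. Step 2 therefore gives
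\begin{equation}\label{eq:virial}
Q:=\kappa\sum_{j\in J}(z_j-z_1)\cdot\int\chi_j(x-y)|u|^2\rd x\le-cDg(D)+C\kappa\ell^2De^{-cD}.
\end{equation}

If $\ell/D\to\infty$, then $\kappa\le e^{-c\ell}$ shows that both $Q$ and the last term are $o(g(D))$. This is impossible.

If $\ell=O(D)$, then $J=\{1,\dots,k\}$. By Lemma \ref{lemma:decay} (iii) and \eqref{eq:xismall},
\[
Q=\kappa\int(x-z_1)\cdot(x-y)|u|^2\rd x+O(\kappa\ell)=\kappa\ell^2+(y-z_1)\cdot\xi+O(\kappa\ell)=(1+o(1))\kappa\ell^2+o(g(D)).
\]
Since $De^{-cD}\to0$, this again contradicts \eqref{eq:virial}.
\end{proof}

The last lemma shows that a single distant piece is repelled.

\begin{lemma}\label{lemma:repelled}
Suppose that $k=1$, $|z_1|\to\infty$, $z_1/|z_1|\to\omega$ and $\kappa\ell^2\le e^{-c|z_1|}$. Then $\xi/g(z_1)^2\to A\omega$ for some $A>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Wbound} with $\e$ small,
\[
(G_i+|\nabla G_i|)*(Wu_i)\le C\kappa\ell^2e^{-(1-\e)\sigma|x-z_1|}=o(g(z_1))\,e^{\sigma|x|}.
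\]
Apply Lemma \ref{lemma:asymptotics} to $f_i(u)(\cdot+z_1)$ with $w=-z_1$. We obtain
\begin{equation}\label{eq:incident}
\frac{G_i*h_i}{g(z_1)}\to A_ie^{\sigma_*\omega\cdot x}\quad\text{in }C^1_{\rm loc}(\RN),\qquad A_i\ge0,\quad A_1>0 .
\end{equation}
Moreover, the gradients of the functions on the left are bounded by $C(1+|x|)^{(N-1)/2}e^{\sigma|x|}$.

By Lemma \ref{lemma:obstacle}, the measures $\nu_i/g(z_1)$ have bounded exponential moments of order $(1+\eta)\sigma$. So we may assume that they converge weakly to measures $\bar\nu_i\ge0$, and \eqref{eq:totalforce} gives
\[
\frac{\xi}{g(z_1)^2}\to\sigma_*\Bigl(\sum_iA_i\la\bar\nu_i\ra_\omega\Bigr)\omega .
\]
It remains to see that $\bar\nu_1\ne0$. If $\bar\nu_1=0$, then the total mass of $\nu_1/g(z_1)$ tends to zero, and so $G_1*\nu_1/g(z_1)\to0$ in $L^1$. By \eqref{eq:incident}, $u_1/g(z_1)\to A_1e^{\sigma_*\omega\cdot x}$ in $L^1_{\rm loc}(\RN)$. If $K\ne\emptyset$, this contradicts $u_1=0$ on $K$. If $K=\emptyset$, it implies $\bar\nu_1=A_1V_1e^{\sigma_*\omega\cdot x}$, which is not zero by (V).
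\end{proof}

\subsection{Proof of Theorem \ref{theorem:1}}\label{section:3.4}

Suppose that \eqref{eq:system} has no solution with $E(u)\le a_0$. Lemma \ref{lemma:minmax} with $L=n\to\infty$ provides a sequence which satisfies \eqref{eq:sequence}, $\kappa>0$ and $\ell\to\infty$. After passing to a subsequence, either (A) holds, or else (B) holds together with $y\cdot\xi\le0$. By Lemma \ref{lemma:onebump}, $k=1$. Lemma \ref{lemma:decay} (iii) then gives
\begin{equation}\label{eq:barycenter}
\int(x-y)|u|^2\rd x=|\alpha|(z_1-y)+O(1).
\end{equation}

In case (A) we obtain $z_1-y=O(1)$. By \eqref{eq:ellsize}, $\ell$ is bounded, which is a contradiction.

In case (B), \eqref{eq:ellsize} and \eqref{eq:barycenter} give $|\xi|\ge c\kappa\ell$. On the other hand, $|\xi|\le Ce^{-c|y|}$ and $|z_1-y|\le C\ell=o(|y|)$. Hence $\kappa\ell^2\le e^{-c|z_1|}$ with a smaller $c$. Along a subsequence, $z_1/|z_1|$ and $y/|y|$ have the same limit $\omega$. Lemma \ref{lemma:repelled} yields $y\cdot\xi>0$ for large $n$, which is again a contradiction.

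Therefore \eqref{eq:system} has a solution with $E(u)\le a_0<0$. Its multipliers are positive by Lemma \ref{lemma:liouville}. \qed

\section{Proof of Theorem \ref{theorem:2}}\label{section:4}

Let $(u_n)$ be a sequence of solutions of \eqref{eq:system} with $E(u_n)\le a<0$. It satisfies \eqref{eq:penalized} and \eqref{eq:sequence} with $\kappa_n=0$ and an arbitrary $y_n$. By Lemma \ref{lemma:decay}, the functions $u_n$ decay exponentially. So we can choose $y_n$ to be the barycenter of $|u_n|^2$. Then (A) holds, and Lemma \ref{lemma:onebump} gives $k=1$.

Since $\kappa=0$, we have $\xi=0$. Hence Lemma \ref{lemma:repelled} excludes $|z_1|\to\infty$, and so $z_1=0$. Thus, along a subsequence, $|u_n|\le Ce^{-\sigma_*|x|/2}$ and $u_n\to U^1$ almost everywhere. It follows that $u_n\to U^1$ in $(L^r)^m$ for all $2\le r<\infty$. Testing the equations with $u_n-U^1$, we obtain $u_n\to U^1$ strongly in $H$. By Lemma \ref{lemma:decay} (ii), $U^1$ is a solution of \eqref{eq:system}, and $E(U^1)\le a$. \qed

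\appendix

\section{Proof of Proposition \ref{proposition:1d}}\label{section:A}

Let the supports of all the $V_i$ be contained in $(-r,r)$. Suppose that there are solutions $u$ with masses $t\alpha$ for a sequence $t\to0$. Every $\lambda_i$ is positive, since otherwise $u_i$ would be a positive concave function in $L^2(r,\infty)$. Put $\rho:=\|u\|_{L^\infty}$. Multiplying the equations by $u_i$ and summing, we obtain
\[
\|u'\|_{L^2}^2+t\sum_i\lambda_i\alpha_i\le Ct\left(\rho^{2p}+\rho^{2\bar p}\right).
\]
We also have $\rho^4\le Ct\|u'\|_{L^2}^2$ and $2\bar p<4$. Hence $\rho\to0$, and then $\lambda_i\to0$ for every $i$.

For $|x|\ge r$, the system has the first integral $|u'|^2=\sum_i\lambda_iu_i^2-2F(u)$. So $|u'(\pm r)|=o(1)|u(\pm r)|$. We multiply the equations by $u_i$ again, now integrating only over $(-r,r)$, and find
\[
\sum_i\int_{-r}^r(u_i')^2+V_iu_i^2\rd x\le\bigl[u\cdot u'\bigr]_{-r}^r+\int_{-r}^rf(u)\cdot u\rd x\le o(1)\max_{[-r,r]}|u|^2 .
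\]
Since each $V_i$ is nonnegative and not identically zero, the left side is at least $c\max_{[-r,r]}|u|^2$. This contradicts $u_i>0$. \qed

\end{document}
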